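\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Two photon absorption with broadband pair-coherent light:\\ suppression of the incoherent background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broadband squeezed vacuum drives two-photon absorption (TPA) as a femtosecond pulse would, but only on top of an incoherent background that no delay or phase filter can switch off. We show theoretically that this background can be suppressed without giving up the quantum enhancement of the signal. We construct non-Gaussian twin beams of the same bandwidth $B$ and the same flux whose coherent TPA is arbitrarily close to that of squeezed vacuum, while the background on resonance is multiplied by a factor of order $\gamma T$. Here $\gamma$ is the linewidth and $T$ is the range of delays in use. The signal-to-background ratio thus scales as $B/(\gamma^2T)$ instead of $B/\gamma$. We prove that, at fixed photon number per mode, no light without excess bunching can improve on this scaling. For a Rubidium line and $T=200$~fs, the background falls by nearly five orders of magnitude.
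\end{abstract}

\maketitle

Two-photon absorption (TPA) responds to the joint amplitude of two fields, and neither field has to be coherent by itself. Dayan, Pe'er, Friesem and Silberberg \cite{Dayan04} used this fact to excite Rubidium with broadband down-converted light, combining the spectral resolution of the pump laser with the temporal resolution and coherent control \cite{Meshulach} of femtosecond pulses. Their signal also contains the nonclassical term that is linear in the flux \cite{Gea,Javanainen,Georgiades}. They identified the limit of the method as well: photons from different pairs produce an incoherent background, which the coherent signal exceeds only by the ratio of the bandwidth to the linewidth, with a further enhancement at low flux. Later theories \cite{Dayan07,Raymer,Drago} confirmed this picture and expressed the background through the power spectra of the beams, so that it cannot be reduced by any phase filter. The same background appears in sum-frequency generation with bright twin beams \cite{Cutipa}, and its suppression was recently singled out as the condition for using such beams like entangled pairs at high flux \cite{Eto}. Optimizations of the quantum state have aimed at the yield, for a single pair \cite{Schlawin,Carnio} or a single mode \cite{Lindel}. The background can be avoided with classical pulses, which lack the linear term, or by keeping the pairs far apart, which restricts the flux.\\

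In this work we show that continuous broadband light can keep the coherent signal of squeezed vacuum, to any chosen accuracy and at any flux, with a background that becomes vanishingly small in comparison as the line narrows. A single state of light does this for all pulse-shaper settings within a given range of delays. We also derive a lower bound on the background, valid for arbitrary quantum states, which has the same dependence on the bandwidth, the linewidth and the delay range. All the results are analytic. They assume lowest-order perturbation theory, one spatial mode per beam, and intermediate levels far from resonance.\\

The principle is most easily seen with discrete pairs of conjugate frequencies, with annihilation operators $A_\mu$ and $B_\mu$. On resonance the atom absorbs through the operator $\sum_\mu H_\mu A_\mu B_\mu$, where $H_\mu$ is the transfer function of the shaper. In squeezed vacuum the products $A_\mu B_\mu$ fluctuate independently. The shaper can cancel their means but not their variances, and the summed variances are the background. They vanish if the light is an eigenstate of every product, that is, a pair-coherent state \cite{Barut,Agarwal}. A continuous beam, however, must be divided into frames shorter than the memory of the atom, and a delay mixes the frequencies of a finite frame. In multicarrier communication and radar such mixing is prevented by a cyclic prefix \cite{Peled,Xia}. We use a graded version of the prefix, which removes the mixing exactly, is passive, and has an arbitrarily small loss.\\

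We describe the signal and idler beams by modes $a_j$ and $b_j$ that occupy consecutive time bins of duration $1/W$, where $W=B/2\pi$; all other modes are empty. Each beam carries on average at most $n$ photons per bin. The signal passes through an arbitrary linear filter whose impulse response lies within delays $\pm T$, with $T=D/W$ and $D$ an integer. The final level has a width $\gamma$, and the pump is detuned from it by $\Delta$. The excitation amplitude is the product of the filtered signal field and the idler field, integrated over the past with the weight $e^{-(\gamma/2-i\Delta)t}$. At the end of bin $i$ this integral equals
\begin{equation}\label{Y}
Y_i=\sum_{j\le i}z^{\,i-j}K_j ,\qquad K_j=\sum_{|r|\le D}h_r\,a_{j+r}b_j ,
\end{equation}
with $z=e^{-(\gamma/2-i\Delta)/W}$. The coefficients $h_r$ are the overlaps of the filtered signal bins with an idler bin, under the same weight; a delay by a fraction of a bin gives two adjacent coefficients. The TPA signal is $(1-|z|^2)\langle Y_i^\dagger Y_i\rangle$, averaged over $i$. Its coherent part $I^c$ comes from $|\langle Y_i\rangle|^2$, and its incoherent part $I^{ic}$ from the variance $\|Y_i-\langle Y_i\rangle\|^2$. Throughout, $\|X\|^2=\langle X^\dagger X\rangle$ for an operator, and $\|h\|^2=\sum_r|h_r|^2$ for a sequence. Dephasing of the transition, or a diffusing pump phase common to all the $K_j$, simply adds to $\gamma$.

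Squeezed vacuum (SV) has $\langle a_jb_{j'}\rangle=\sqrt{n(n+1)}\,\delta_{jj'}$, and Wick's theorem gives
\begin{equation}\label{SV}
I^c_{SV}=n(n+1)|h_0|^2\,\frac{1-|z|^2}{|1-z|^2},\qquad I^{ic}_{SV}=n^2\|h\|^2 .
\end{equation}
On resonance and without shaping, the ratio of the two is $(4W/\gamma)(1+1/n)$ for $\gamma\ll W$. Up to conventions, this is the ratio found in Refs.~\cite{Dayan04,Dayan07,Raymer}. The pair amplitude of squeezed vacuum cannot be exceeded, since the Cauchy-Schwarz inequality bounds the squared time average of $\langle a_jb_j\rangle$ by $n(n+1)$ for any light, and by $n^2$ for classical light. What can be improved is the background.

Our main result is the following. For every $n$, every $D$ and every integer $p\ge2$ there is a state of the two beams such that, for every filter $h$ and every $\gamma$, on resonance
\begin{equation}\label{main}
I^c\ge\Big(1-\frac{3}{p^2}\Big)I^c_{SV},\qquad I^{ic}\le p^5\,\gamma T\,I^{ic}_{SV}.
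\end{equation}
Its coherent signal is exactly proportional to $|h_0|^2$, as for a pair of transform-limited pulses one bin long. The signal-to-background ratio of the unshaped beams therefore obeys
\begin{equation}\label{ratio}
\frac{I^c}{I^{ic}}\ge\frac{1-3/p^2}{p^5}\;\frac{4W}{\gamma^2T}\Big(1+\frac1n\Big).
\end{equation}
At fixed $p$ and $T$, the gain over squeezed vacuum grows without limit as $\gamma\to0$.\\

To construct the state we begin with a cell of $q$ mode pairs $A_l,B_l$, and define $J=\sum_{l=1}^qA_lB_l$. For $\zeta>0$ the pair-coherent state of the cell is
\begin{equation}\label{cell}
|\zeta\rangle\propto\sum_{N\ge0}\frac{(\zeta J^\dagger)^N}{N!\,(N+q-1)!}\,|0\rangle .
\end{equation}
The commutator $[J,J^\dagger]=N_A+N_B+q$ gives $J|\zeta\rangle=\zeta|\zeta\rangle$. The number $N$ of pairs has the distribution $P_N\propto\zeta^{2N}/[N!(N+q-1)!]$, and at fixed $N$ all arrangements of the pairs among the $q$ modes are equally likely. The state is invariant under $A\to UA$, $B\to U^*B$ for every unitary $U$. Hence $\langle A_l^\dagger A_{l'}\rangle=\langle B_l^\dagger B_{l'}\rangle=\bar n\delta_{ll'}$ and $\langle A_lB_{l'}\rangle=m\delta_{ll'}$, where $\bar n=\langle N\rangle/q$ and $m=\zeta/q$. Any $\bar n$ can be reached by varying $\zeta$.

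From $\zeta^2=\langle J^\dagger J\rangle=\langle N(N+q-1)\rangle$, using either $\langle N^2\rangle\ge\langle N\rangle^2$ or $N^2\ge N$, we find
\begin{equation}\label{m}
m^2\ge\max\big\{\bar n^2+(1-1/q)\,\bar n,\ \bar n\big\}.
\end{equation}
The linear term thus survives. The recursion $(N+1)P_{N+1}=\zeta^2P_N/(N+q)$ also shows that
\begin{eqnarray}\label{subP}
\langle N(N-1)\rangle&=&\zeta^2\Big\langle\frac{N}{N+q}\Big\rangle\nonumber\\
&\le&\langle N\rangle\,\zeta^2\Big\langle\frac{1}{N+q}\Big\rangle=\langle N\rangle^2 ,
\end{eqnarray}
because $N$ and $1/(N+q)$ are negatively correlated.

Now take any number of independent cells in the state (\ref{cell}). Every pair operator $X=\sum k_{\alpha\beta}A_\alpha B_\beta$ then satisfies
\begin{equation}\label{lemma}
\|X-\langle X\rangle\|^2\le\bar n^2\sum_{\alpha\beta}|k_{\alpha\beta}|^2 .
\end{equation}
To see this, consider first a term whose two modes belong to different cells. It unbalances the signal and idler photon numbers of those two cells. The vectors produced by such terms have squared norm $\bar n^2|k_{\alpha\beta}|^2$, and are orthogonal to each other and to the vectors produced by all the remaining terms. The remaining terms act within single cells, and their variances add. Within a cell, the trace part of $k$ is a multiple of $J$ and does not fluctuate. The traceless matrices carry an irreducible representation of the unitary symmetry, so by Schur's lemma their variance is a constant times $\sum|k_{\alpha\beta}|^2$. Evaluating it for $A_1B_2$ gives the constant $\langle N(N-1)\rangle/[q(q+1)]$, which is at most $\bar n^2$ by Eq.~(\ref{subP}). This proves Eq.~(\ref{lemma}).\\

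We next arrange the cells in time. Let $\theta=\pi/(4p)$, choose an integer $M\ge(2p+2)D$, and divide the beams into frames of $L=M+2pD$ bins. The signal window $s_j$ and the idler window $w_j$ rise and fall in staggered steps. For $(2k-1)D\le j<(2k+1)D$ and $k=0,\dots,p$ we set
\begin{equation}\label{s}
s_j=\sin2k\theta,\qquad s_{j+M}=\cos2k\theta ,
\end{equation}
and for $2kD\le j<(2k+2)D$ and $k=0,\dots,p-1$ we set
\begin{equation}\label{w}
w_j=\sin(2k+1)\theta,\qquad w_{j+M}=\cos(2k+1)\theta .
\end{equation}
Between the rising and falling ramps $s_j=1$ and $w_j=\cos\theta$, and outside them both windows vanish. Thus $w$ is supported on $0\le j<L$, and $s$ on $D\le j<L-D$. For every $j$ and every $|r|\le D$,
\begin{gather}
\sum_u s_{j+uM}^2=1,\qquad\sum_u w_{j+uM}^2\le1,\label{passive}\\
\sum_u s_{j+r+uM}\,w_{j+uM}=\cos\theta ,\label{dual}
\end{gather}
where $u$ runs over the integers. Equation (\ref{passive}) is immediate, and it suffices to check Eq.~(\ref{dual}) for $0\le j<M$. If $j$ lies in step $k$ of the idler, then $j+r$ lies in step $k$ or $k+1$ of the signal. The sum is then the scalar product of two unit vectors whose angles differ by $\pm\theta$. If $2pD\le j<M$, the sum has the single term $1\cdot\cos\theta$.

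Frame number $l$ carries $M$ mode pairs $A_{\mu l},B_{\mu l}$, which are distributed over its bins $0\le j<L$ according to
\begin{eqnarray}\label{modes}
a_{j+lL}&=&\frac{s_j}{\sqrt M}\sum_{\mu=1}^{M}e^{2\pi i\mu j/M}A_{\mu l},\nonumber\\
b_{j+lL}&=&\frac{w_j}{\sqrt M}\sum_{\mu=1}^{M}e^{-2\pi i\mu j/M}B_{\mu l}.
\end{eqnarray}
By Eq.~(\ref{passive}) both maps are contractions. They can therefore be realized by passive optics, namely a switched beam splitter and a delay of $M$ bins, with vacuum inputs that we omit because they drop out of normally ordered moments. We collect the frames into groups of $q$. Within each group, the $q$ mode pairs with the same $\mu$ form a cell in the state (\ref{cell}). With $\eta=M/L$ and $\bar n=n/\eta$, the signal carries $n$ photons per bin and the idler at most $n$. Since $\langle a_j^\dagger a_{j'}\rangle$ vanishes unless $j-j'$ is $0$ or $\pm M$, the spectrum has the shape of the squeezed-vacuum spectrum apart from a fine ripple of period $W/M$. The same holds for the idler.\\

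The two parts of the TPA signal can now be evaluated. The supports of the windows ensure that $K_j$ never couples different frames. Equation (\ref{modes}) gives $\langle K_j\rangle=h_0\,m\,s_jw_j$, with $j$ counted from the start of its frame, and by Eq.~(\ref{dual}) the time average of this quantity is $h_0\,m\,\eta\cos\theta$. The mean of $|\langle Y_i\rangle|^2$ is at least the squared modulus of the mean of $\langle Y_i\rangle$. Using Eq.~(\ref{m}),
\begin{equation}\label{coh}
\frac{I^c}{I^c_{SV}}\ge\frac{m^2\eta^2\cos^2\theta}{n(n+1)}\ge\eta\Big(1-\frac1q\Big)\cos^2\theta .
\end{equation}

For the background, we sum $a_{j+r}b_j$ over one frame. By Eq.~(\ref{dual}) the product of the windows, folded modulo $M$, is constant. All terms with two different frequencies therefore cancel:
\begin{equation}\label{frame}
\sum_{j\in\,\text{frame }l}a_{j+r}b_j=\cos\theta\sum_\mu e^{2\pi i\mu r/M}A_{\mu l}B_{\mu l}.
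\end{equation}
A further sum over the $q$ frames of a group produces the operators $J$ of its cells. Hence the state is an exact eigenstate of the sum of $K_j$ over any group, whatever the filter.

Write $Y_i=\sum_jy_jK_j$, with $y_j=z^{i-j}$ for $j\le i$ and $y_j=0$ otherwise. Let $\bar y_j$ be the mean of $y$ over the group containing $j$. The operator $\sum_j\bar y_jK_j$ does not fluctuate, so $Y_i$ has the same variance as $\sum_j(y_j-\bar y_j)K_j$. The coefficients of this operator in the time-bin basis have squared norm $\|h\|^2\|y-\bar y\|^2$, and the contractions (\ref{modes}) cannot increase it. Equation (\ref{lemma}) then gives
\begin{equation}\label{var}
\|Y_i-\langle Y_i\rangle\|^2\le\bar n^2\|h\|^2\,\|y-\bar y\|^2 .
\end{equation}
A group of $Q=qL$ bins contributes $\sum_{j,j'}|y_j-y_{j'}|^2/2Q$ to $\|y-\bar y\|^2$. Averaging over the $Q$ positions of $i$ relative to the groups yields
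\begin{equation}
\overline{\|y-\bar y\|^2}=\frac{\|y\|^2}{Q^2}\sum_{j,j'=1}^{Q}\Big(1-\mathrm{Re}\,z^{|j-j'|}\Big).
\end{equation}
Here $\|y\|^2=1/(1-|z|^2)$ and $1-\mathrm{Re}\,z^k\le\gamma k/2W+\Delta^2k^2/2W^2$. The means of $|j-j'|$ and of $(j-j')^2$ are at most $Q/3$ and $Q^2/6$. Also $\|y-\bar y\|\le\|y\|$. In terms of the group duration $T_g=Q/W$ we obtain
\begin{equation}\label{inc}
\frac{I^{ic}}{I^{ic}_{SV}}\le\frac1{\eta^2}\min\Big\{1,\ \frac{\gamma T_g}{6}+\frac{\Delta^2T_g^2}{12}\Big\}.
\end{equation}

Finally we choose $q=p^2$ and $M=2p^3D$, so that $\eta=p^2/(p^2+1)$ and $T_g=2p^3(p^2+1)T$. The right side of Eq.~(\ref{coh}) is at least $(1-\pi^2/16p^2)(1-2/p^2)\ge1-3/p^2$. At $\Delta=0$ the right side of Eq.~(\ref{inc}) is at most $(1+p^{-2})^3p^5\gamma T/3\le p^5\gamma T$. This establishes Eq.~(\ref{main}).

The framing has one side effect. The periodic factor $s_jw_j$ adds sidebands to the coherent line, at multiples of $2\pi W/L$. Since $0\le s_jw_j\le\cos\theta$, their total weight relative to the central line is at most $1/\eta-1$, which is $1/p^2$ for the choice above. They are proportional to $|h_0|^2$ and are switched off together with the central line, whose width remains $\gamma$.\\

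We now show that the factor $\gamma T$ is unavoidable. Consider any stationary state of the two beams; a periodic state is made stationary by randomizing the origin of time. Define $n_*$ by $n_*(n_*+1)=|\langle a_jb_j\rangle|^2>0$, and let $G=\|a_jb_j\|^2$ be the coincidence rate per bin. Let $I_r$ be the total TPA signal on resonance for a pure delay of $r$ bins, $K_j=a_{j+r}b_j$, and let $\bar I$ be its mean over $0<|r|<D$. Suppose that $\ell\ge2G/n_*^2$ is an integer, that $D\ge2\ell$ is a multiple of $\ell$, and that $\gamma T\le1$. Then
\begin{equation}\label{lower}
\bar I\ge\frac{\gamma T\,n_*^2}{640\,\ell}.
\end{equation}
This is a quantum counterpart of the limit on the clear area of a radar ambiguity function \cite{Price}. A dependence on $G$ is necessary, since a train of short pulses gives no signal at nonzero delay, at the price of a large $G$.

To prove Eq.~(\ref{lower}), we form the Fourier modes of $D$ consecutive bins, $\tilde a_\mu=D^{-1/2}\sum_je^{-2\pi i\mu j/D}a_j$ and $\tilde b_\mu=D^{-1/2}\sum_je^{2\pi i\mu j/D}b_j$, and divide them into $D/\ell$ bands of $\ell$ adjacent frequencies. Each band has a pair operator $\tilde J=\sum\tilde a_\mu\tilde b_\mu$ and photon numbers $N_a,N_b$, with $[\tilde J,\tilde J^\dagger]=N_a+N_b+\ell$. The eigenvectors of $\tilde J^\dagger\tilde J$ are obtained by applying $\tilde J^\dagger$ a number $k\le\min(N_a,N_b)$ of times to states annihilated by $\tilde J$, and the eigenvalues are $k(N_a+N_b+\ell-1-k)$. Consequently
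\begin{equation}
\tilde J^\dagger\tilde J\le N_aN_b+\ell\sqrt{N_aN_b}.
\end{equation}
The operators $\tilde J$ of all the bands add up to $\sum_ja_jb_j$. If $x$ is the average of $\langle N_aN_b\rangle$ over the bands, Jensen's inequality gives $\ell^2n_*(n_*+1)\le x+\ell\sqrt x$, and hence $x\ge\ell^2n_*^2$. Frequencies in the same band differ by less than $\ell$, so
\begin{equation}\label{band}
D\ell n_*^2\le\sum_{|k|<\ell}\sum_\mu\|\tilde a_\mu\tilde b_{\mu+k}\|^2 .
\end{equation}

To relate the right side to TPA, write $\tilde a_\mu\tilde b_{\mu+k}=D^{-1}\sum_{|r|<D}e^{-2\pi i\mu r/D}Z_{rk}$. Here $Z_{rk}=\sum_je^{i\nu j}a_{j+r}b_j$ with $\nu=2\pi k/D$, and $j$ runs over the interval $j_1\le j\le j_2$ on which both bins belong to the chosen $D$ bins. Each nonzero residue modulo $D$ contains two values of $r$, so Parseval's identity gives
\begin{equation}\label{pars}
\sum_\mu\|\tilde a_\mu\tilde b_{\mu+k}\|^2\le\frac1D\Big(\|Z_{0k}\|^2+2\sum_{r\ne0}\|Z_{rk}\|^2\Big).
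\end{equation}
Bessel's inequality gives $\sum_k\|Z_{0k}\|^2\le D^2G$. For $r\ne0$ we substitute $a_{j+r}b_j=Y_j-zY_{j-1}$, where $Y_j$ is the amplitude (\ref{Y}) for delay $r$, and sum by parts:
\begin{eqnarray}
Z_{rk}&=&(1-ze^{i\nu})\sum_{j=j_1}^{j_2}e^{i\nu j}Y_j\nonumber\\
&&+\,ze^{i\nu(j_2+1)}Y_{j_2}-ze^{i\nu j_1}Y_{j_1-1}.
\end{eqnarray}
For $|k|<\ell$ we have $|1-ze^{i\nu}|\le2\pi\ell/D$. Moreover $\ell\ge2$, because $G\ge n_*^2$. Bessel's inequality for the first term and the triangle inequality then give
\begin{equation}\label{Z}
\sum_{|k|<\ell}\|Z_{rk}\|^2\le\big(2\pi\ell+2\sqrt{2\ell}\big)^2\|Y_j\|^2\le\frac{70\,\ell^2I_r}{1-z^2}.
\end{equation}
Combining Eqs.~(\ref{band}), (\ref{pars}) and (\ref{Z}),
\begin{equation}
D\ell n_*^2\le DG+\frac{280\,\ell^2\bar I}{1-z^2}.
\end{equation}
Equation (\ref{lower}) follows from $G\le\ell n_*^2/2$ and from $(1-z^2)D\ge7\gamma T/8$, which holds since $\gamma/W=\gamma T/D\le1/4$.

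Squeezed vacuum has $n_*=n$ and $G=2n^2+n$. Our light has $n_*\ge(1-3/p^2)n$ and, by Eq.~(\ref{lemma}), $G\le m^2+\bar n^2\le(2n^2+n)/\eta^2$. For these, and for any other light with a comparable signal and comparable bunching, $\ell$ can be taken of order $1+1/n$. Equations (\ref{main}) and (\ref{lower}) therefore agree in their dependence on $W$, $\gamma$ and $T$. For $n\gtrsim1$ they agree up to a factor that depends only on $p$. For $n\ll1$ a gap of order $1/n$ remains between them, which we have not closed.\\

As an example, consider the $5S-4D$ transition of Ref.~\cite{Dayan04}, with $W\approx28$~THz and the natural width $\gamma\approx1.2\times10^7$~s$^{-1}$. Small parameters suffice: take $p=2$, $q=1$ and $M=16D$, so that $\eta=0.8$ and $T_g=20T$. By Eqs.~(\ref{m}) and (\ref{coh}), the guaranteed fraction of the squeezed-vacuum signal is about $68\%$ for $n\ll1$ and $85\%$ for $n\gg1$. For $T=200$~fs, Eq.~(\ref{inc}) limits the background to $1.3\times10^{-5}$ of its squeezed-vacuum value. A Doppler spread of $2.3\times10^9$~s$^{-1}$ (rms), typical of a warm vapor, adds $1.1\times10^{-5}$. For cold atoms and $T=10$~ps, which relaxes the switching speed, the fraction is below $7\times10^{-4}$. A narrow pump is essential: with the $0.04$~nm pump of Ref.~\cite{Dayan04}, the guaranteed reduction at $T=200$~fs would be only about threefold. Uniform linear loss in the beams scales $I^c$ and $I^{ic}$ equally and leaves their ratio unchanged.

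The cells can be prepared by the driven two-photon loss that is known to stabilize pair-coherent states \cite{Agarwal}. For a jump operator $R=J-\zeta$ acting at a rate $\Gamma$,
\begin{equation}
\frac{d}{dt}\langle R^\dagger R\rangle=-\Gamma\langle R^\dagger[J,J^\dagger]R\rangle\le-\Gamma q\,\langle R^\dagger R\rangle .
\end{equation}
Starting from the vacuum, the cell remains in the span of the states $(J^\dagger)^N|0\rangle$, in which $|\zeta\rangle$ is the only state annihilated by $R$. This mechanism has been demonstrated for one pair of microwave modes \cite{Gertler}. At $n\lesssim1$ an optical version requires two-photon loss to dominate linear loss at the few-photon level in many modes, and we know of no such source at present. At $n\gg1$ the linear term is unimportant, and each cell with $q=1$ can be replaced by two coherent states of equal, fixed amplitude and opposite random phases. Equations (\ref{lemma}) and (\ref{inc}) continue to hold, with $m=\bar n$, and the light reduces to a classical waveform of the type used in multicarrier radar \cite{Xia}.\\

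The case without such a classical counterpart is $1/D\ll n\ll1$, where many pairs fall within the delay window and the linear term still dominates. There pair-coherent light exceeds the squared pair amplitude of any classical light of the same flux by a factor of order $1/n$, and exceeds the contrast of squeezed vacuum by a factor of order $1/(\gamma T)$. The higher contrast would allow deeper dark pulses in coherent control, and would expose weak delayed features in two-photon spectroscopy that the background now hides. It also applies to sum-frequency receivers with a narrow acceptance band, such as those proposed for optical code division multiple access \cite{Peer}.

\end{document}
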